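\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\DA{{\rm A}}
\def\DC{{\rm C}}
\def\DD{{\rm D}}
\def\DE{{\rm E}}
\def\DF{{\rm F}}
\def\DG{{\rm G}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Characterizing the coadjoint varieties $\DF_4(4)$ and $\DC_m(2)$ by their topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact K\"ahler manifold homeomorphic to $\DF_4(4)$, or to a symplectic or odd symplectic Grassmannian of lines, is biholomorphic to it. The proof rests on sharp bounds of Castelnuovo type for Fano manifolds of large index, in which the fundamental line bundle is only assumed to be ample.
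\end{abstract}

\subjclass[2020]{Primary 14J45; Secondary 14M17, 32Q55}
\maketitle

\section{Introduction}

A simple group with two root lengths acts on a distinguished variety besides its adjoint variety: the closed orbit in the representation whose highest weight is a short root. These coadjoint varieties are the odd dimensional quadrics, the symplectic Grassmannians of lines $\DC_m(2)$, and the $15$-dimensional variety $\DF_4(4)$. Each of them is a hyperplane section of a Hermitian symmetric space of rank two. Here we show that, among compact K\"ahler manifolds, they are determined by their topology.

The known characterizations of these varieties start from their rational curves. By the work of Mok, Hong, Hwang and Li (\cite{Mk,HH,HL}), a rational homogeneous manifold of Picard number one other than $\DF_4(3)$ and $\DF_4(4)$ is recognized by its variety of minimal rational tangents (VMRT) at a general point. The two remaining cases have been announced by Hwang, Li and Timashev, see \cite[Theorem 3.3]{Liu}. Occhetta, Sol\'a Conde and Watanabe characterized $\DF_4(4)$ by prescribing the VMRT at every point (\cite{OSW}). In their recent preprint on the Campana--Peternell conjecture, Jiang and Li deduce homogeneity from the existence of an unsplit covering family all of whose members are free (\cite[Theorem 35.2]{JL}).

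An older question asks for a characterization in which no holomorphic information is given. Hirzebruch, Kodaira and Yau proved that a compact K\"ahler manifold homeomorphic to $\P^n$ is $\P^n$ (\cite{HK,Y}). The same holds for odd dimensional quadrics, by Brieskorn (\cite{Br}), and for the adjoint variety of $\DG_2$, by Kotschick and Thung (\cite{KT}). Such a statement is stronger than the rigidity under K\"ahler deformation of \cite{HM2}, since no family joining the two complex structures is given. In the cases just listed the coindex is at most three, a range in which Fano manifolds are classified. The coindex of $\DF_4(4)$ is five and that of $\DC_m(2)$ is $2m-3$, so a different argument is needed.

We prove the theorem of Hirzebruch and Kodaira for $\DF_4(4)$, for all the varieties $\DC_m(2)$, and for the odd symplectic Grassmannians of lines, which are not homogeneous (Theorem \ref{thm:main}). The idea is to compute the VMRT from the topology. The Pontryagin classes give the number of sections of the fundamental line bundle $L$. The definiteness of an intersection form shows that two general points are joined by two lines. Together these facts force the VMRT to lie on so many quadrics that Castelnuovo's theory identifies it.

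We do not know in advance that $|L|$ defines an embedding, or even a generically finite map. In particular the VMRT could be reducible. We exclude this for every Fano $n$-fold of index at least $(n+3)/2$ (Proposition \ref{prop:irr}). This was known for very ample $L$, and under the additional hypotheses of \cite[Theorem 5.1]{KK}. The outcome is a pair of sharp bounds for $h^0(X,L)$, valid in arbitrary coindex (Theorem \ref{thm:bound}). The method needs the index to be large, and it does not settle the topological question for an arbitrary rational homogeneous manifold.

The paper is organized as follows. Section \ref{sec:prelim} collects known facts on lines and on the model varieties, and ends with the statements. Section \ref{sec:proj} contains the projective geometry that we need. In Section \ref{sec:conics} we use conics to prove that the VMRT is irreducible, and in Section \ref{sec:sections} we bound the number of sections of $L$. The topological hypothesis enters only in Section \ref{sec:top}.

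\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We work over $\C$, and $\P(V)$ is the space of one dimensional subspaces of $V$. As in \cite{OSW}, the rational homogeneous manifold given by the $j$-th node of a Dynkin diagram $\mathcal D$ is written $\mathcal D(j)$. Thus $\DA_{N-1}(2)$ is the Grassmannian of lines in $\P^{N-1}$, $\DE_6(6)\subset\P^{26}$ is the Cartan variety, and $S_4=\DD_5(5)\subset\P^{15}$ is the spinor tenfold.

\subsection{Lines on Fano manifolds of large index}\label{ssec:lines}

We say that an $n$-dimensional Fano manifold $X$ has \emph{large index} if $-K_X=rL$, with $L$ ample and $(n+3)/2\le r\le n$. We then set
$$c=n+1-r,\qquad p=r-2,\qquad\text{so that}\qquad n=p+c+1,\quad 1\le c\le p.$$
The number $c$ is the coindex. By \cite{Wi} the Picard number of $X$ is one. Since the index is at most $n+1<2r$, we have $\Pic(X)=\Z L$.

A \emph{line} is a rational curve of $L$-degree one. Mori's bound $n+1$ on anticanonical degrees shows that there is a line through every point. Let $q:\cU\to X$ be the evaluation map of the space of \emph{all} lines with a marked point on the normalization, and put $\cM_x=q^{-1}(x)$. We will use the following facts.

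\begin{enumerate}
\item[(L1)] There is a dense open set $X^\circ\subset X$ such that every rational curve of $L$-degree at most two meeting $X^\circ$ is free. Over $X^\circ$ the map $q$ is smooth and projective, of relative dimension $p$ (\cite[II.3]{Ko}).
\item[(L2)] For general $x$, every member of $\cM_x$ is immersed at its marked point, and the tangent map $\tau_x:\cM_x\to\P(T_xX)$ is a finite morphism (\cite{Ke}). It maps each component birationally onto its image (\cite{HM1}). We put $\cC_x=\tau_x(\cM_x)$ and $\psi=\tau_x^*\cO(1)$.
\item[(L3)] The general member of each component of $\cM_x$ is \emph{standard}: $T_X$ has splitting type $(2,1^p,0^c)$ on it. At a standard line $\tau_x$ is an immersion, and the affine tangent space to its image is the fiber at $x$ of the positive part $\cO(2)\oplus\cO(1)^{\oplus p}$ (\cite[Sections 1 and 2]{Hw}).
\item[(L4)] The VMRT of a covering family of lines at a general point is not a single proper linear subspace of $\P(T_xX)$. Otherwise it would span a proper integrable distribution, which is impossible in Picard number one (\cite[Section 2]{Hw}).
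\item[(L5)] If $2\ch_2(T_X)=\gamma L^2$ with $\gamma\in\Q$, then $-K_{\cM_x}\equiv\frac{p+\gamma}{2}\,\psi$ (\cite{Dr}, \cite[Proposition 1.3]{AC}).
\end{enumerate}

We say that $X$ is \emph{conic-connected} if two general points lie on the image of a stable map of genus zero and $L$-degree two. For very ample $L$ such manifolds are studied in \cite{IR}.

\subsection{The model varieties}\label{ssec:models}

For $N\ge5$ let $I_N$ be a smooth hyperplane section of $\DA_{N-1}(2)$. It is defined by a skew form of maximal rank, so it is unique up to isomorphism. We have $I_{2m}=\DC_m(2)$, while $I_{2m+1}$ is the odd symplectic Grassmannian of lines.

For $0\le k\le3$ let $E_k$ denote any smooth linear section of $E=\DE_6(6)$ of codimension $k$. Every $E_1$ is isomorphic to $\DF_4(4)$. The invariants of these varieties are the following (see \cite{LM,HL,OSW}).
$$
\renewcommand{\arraystretch}{1.4}
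\begin{array}{|c|c|c|c|c|c|}
\hline
 & n & r & c & h^0(L)-n-1 & \text{VMRT}\\ \hline\hline
\DA_{N-1}(2) & 2N-4 & N & N-3 & \binom{c+1}{2} & \P^1\times\P^{c}\\ \hline
I_N & 2N-5 & N-1 & N-3 & \binom{c+1}{2} & \text{the scroll } S(1^{c-1},2)\\ \hline
E_k & 16-k & 12-k & 5 & \binom{c}{2}=10 & S_4\cap\P^{15-k}\\ \hline
\end{array}
$$
All of them have large index. The varieties $I_N$ and $\DF_4(4)$ have cell decompositions (see \cite{Mi} for odd $N$), hence no odd cohomology. Up to the middle degree, the even Betti numbers of the two ambient varieties are
\begin{equation}\label{eq:betti}
b_{2i}(\DA_{N-1}(2))=\lfloor i/2\rfloor+1,\qquad b_{2i}(E)=\lfloor i/4\rfloor+1 .
\end{equation}

\subsection{Statement of the main theorems}

\begin{theorem}\label{thm:main}
Let $X$ be a compact K\"ahler manifold.
\begin{enumerate}
\item If $X$ is homeomorphic to $\DF_4(4)$, or to $I_N$ with $N\ge5$, then $X$ is biholomorphic to that variety.
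\item If $X$ is Fano and homeomorphic to a smooth section of $\DF_4(4)$ by one or two hyperplanes, then $X$ is biholomorphic to such a section.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:bound}
Let $X$ be a conic-connected Fano manifold of large index, with coindex $c\ge2$.
\begin{enumerate}
\item We have $h^0(X,L)\le n+1+\binom{c+1}{2}$. Equality holds if and only if $X$ is $\DA_{c+2}(2)$ or $I_{c+3}$.
\item If $r\ge(n+5)/2$ and $c\ge4$, then $h^0(X,L)\le n+1+\binom{c}{2}$. If moreover $c\ge5$ and $|L|$ defines a generically finite map, equality holds if and only if $X$ is one of the varieties $E_k$, $0\le k\le3$.
\end{enumerate}
\end{theorem}

\section{Projective geometry of the VMRT and of the Cartan variety}\label{sec:proj}

\subsection{Varieties lying on many quadrics}

Let $Z\subset\P^m$ be an irreducible nondegenerate variety of codimension $c$ and degree $d$, and let $I_2(Z)$ be the space of quadrics containing it. This space restricts injectively to a general $\P^c$, which meets $Z$ in $d$ points in linearly general position. Hence
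\begin{equation}\label{eq:cast}
\dim I_2(Z)\le\binom{c+2}{2}-\min(d,2c+1)\le\binom{c+1}{2},
\end{equation}
and the last value is reached only if $d=c+1$. Castelnuovo's lemma says that if $d\ge2c+3$ and the $d$ points lie on $\binom c2$ independent quadrics, then they lie on a rational normal curve (\cite[Chapter 3]{Ha}).

\begin{lemma}\label{lem:mukai}
Let $M$ be a projective manifold of dimension $p$ with $\Pic(M)=\Z\psi$, and let $p\ge c\ge4$. Let $\tau:M\to\P^{p+c}$ be a finite morphism with $\tau^*\cO(1)=\psi$, birational onto a nondegenerate variety $Z$. Assume that $\dim I_2(Z)\ge\binom c2$. Then equality holds, $-K_M=(p-2)\psi$, $\psi^p=2c+2$, and $\tau$ is given by the complete system $|\psi|$.

If moreover $c\ge5$ and $p\ge7$, then either $c=5$ and $Z$ is a transverse linear section of $S_4$, or $Z=\DA_5(2)\subset\P^{14}$.
\end{lemma}

\begin{proof}
Put $d=\psi^p$ and suppose first that $d\ge2c+3$. By \eqref{eq:cast} and Castelnuovo's lemma, the base locus of $I_2(Z)$ meets a general $\P^c$ exactly in a rational normal curve. So this locus has a component of dimension $p+1$ and degree $c$, and no other component of dimension at least $p$. That component contains $Z$ and is a variety of minimal degree, so it lies on a quadric of rank at most four (\cite{EH}).

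We obtain a relation $ab=a'b'$ on $M$ among linear forms, where $a$ is proportional to neither $a'$ nor $b'$. This is impossible, because every member of $|\psi|$ is a prime divisor. Hence $d\le2c+2$.

Let $B\subset M$ be the smooth curve cut out by $p-1$ general hyperplanes, and let $g$ be its genus. The line bundle $\psi|_B$ has at least $c+2$ sections and defines a birational map. If it is nonspecial, then $g\le d-c-1$, so $2g-2<d$. If it is special, Clifford's theorem gives $d=2c+2$ and $\psi|_B=K_B$.

Writing $-K_M=\iota\psi$, we have $2g-2=(p-1-\iota)d$, and so $\iota\ge p-2$. If $\iota\ge p$, then $M$ is a projective space or a quadric and $d\le 2$. If $\iota=p-1$, then $g=1$ and $d\le5$ (\cite{Fuj}). In both cases $\psi|_B$ is nonspecial, so $d\ge g+c+1\ge g+5$, a contradiction. Therefore $\iota=p-2$, $d=2c+2$ and $g=c+2$. It follows that $h^0(M,\psi)=g+p-1=p+c+1$, and \eqref{eq:cast} gives $\dim I_2(Z)=\binom c2$.

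The last assertion is Mukai's classification (\cite{Mu}): in dimension $p\ge 7$, a manifold with $\Pic=\Z\psi$, index $p-2$ and genus at least seven is a linear section of $S_4$ (genus seven) or is $\DA_5(2)$ (genus eight).
\end{proof}

\subsection{A singular linear section of the Cartan variety}\label{ssec:Y}

Let $T=\C^{16}$ and $W=\C^{10}$, and let $\theta:T\to W$ be given by the ten quadrics which generate the ideal of $S_4\subset\P(T)$. Put $V=\C\oplus T\oplus W$. The Cartan variety $E\subset\P(V)$ is the closure of the set of points $[1:v:\theta(v)]$, $v\in T$ (\cite[Chapter IV]{Z}). In other words, $E$ is the image of the blowup of $\P(\C\oplus T)$ along $S_4$ under the system of quadrics through $S_4$.

The inverse map is the projection from $\P(W)$, and the preimage of $\P(W)$ in the blowup is the strict transform of the hyperplane $\P(T)$. So $E\setminus\P(W)$ is isomorphic to the complement of that strict transform.

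Let $T'\subset T$ be a subspace of codimension $k\le3$ such that $\P(T')$ meets $S_4$ transversally. Set
$$n=16-k,\qquad Z=S_4\cap\P(T'),\qquad V'=\C\oplus T'\oplus W,\qquad Y=E\cap\P(V').$$
Let $R(Y)$ be the quotient of the homogeneous coordinate ring of $E$ by the $k$ linear forms defining $V'$.

\begin{lemma}\label{lem:ring}
The ring $R(Y)$ is a normal domain and $\dim Y=n$. Regard the elements of $R(Y)_j$ as polynomials on $T'$ by means of $v\mapsto(1,v,\theta(v))$. Then $R(Y)_j$ contains every form of degree $i$ that vanishes to order at least $i-j$ along $Z$.
\end{lemma}

\begin{proof}
By transversality, $Y^\circ=Y\setminus\P(W)$ is the complement of the strict transform of $\P(T')$ in the blowup of $\P(\C\oplus T')$ along $Z$. It is smooth and irreducible of dimension $n$. Every component of $Y$ has dimension at least $n$, and $\dim\P(W)=9\le n-2$. So $Y$ is irreducible of dimension $n$, and smooth in codimension one.

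Being homogeneous, $E$ is arithmetically Cohen--Macaulay. Thus $R(Y)$ is Cohen--Macaulay, hence normal, and $R(Y)_j=H^0(Y^\circ,\cO(j))$.

The first coordinate of $V'$ vanishes on $Y^\circ$ exactly along the exceptional divisor $D$, with multiplicity one, and $Y^\circ\setminus D=T'$. So $R(Y)_j$ consists of the polynomials with a pole of order at most $j$ along $D$. A form of degree $i$ and multiplicity $a$ along $Z$ has a pole of order $i-a$.
\end{proof}

\begin{lemma}\label{lem:open}
Every subscheme of $\P(V')$ sufficiently close to $Y$ in the Hilbert scheme is isomorphic to a linear section of $E$ of codimension $k$.
\end{lemma}

\begin{proof}
Let $G\subset\Hom(V',V)$ be the open set of injective maps $g$ with $\dim g^{-1}(E)=n$. The schemes $g^{-1}(E)$ are local complete intersections with normal bundle $g^*N_E$, and they form a flat family. This gives a morphism from $G$ to the Hilbert scheme. Its differential at the inclusion is the map
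$$\Hom(V',V)=V\otimes H^0(Y,\cO(1))\longrightarrow H^0(Y,N_E|_Y)$$
induced by the first of the exact sequences
$$0\to\cA\to V\otimes\cO_E(1)\to N_E\to0,\qquad 0\to\cO_E\to\cA\to T_E\to0 .$$
As $G$ is smooth, it is enough to show that this differential is surjective, and hence that $H^1(Y,\cA|_Y)=0$. By the Koszul complex it suffices that $H^{j+1}(E,\cA(-j))=0$ for $0\le j\le k$.

For $\cO_E(-j)$ the vanishing is Kodaira's. For $T_E(-j)=\Omega_E^{15}(12-j)$ it follows from the Akizuki--Nakano theorem if $j\ge1$, and from Bott's theorem $H^1(E,T_E)=0$ if $j=0$.
\end{proof}

\section{Conics and the family of lines in $X$}\label{sec:conics}

In this section $X$ is any Fano manifold of large index. Our goal is:

\begin{proposition}\label{prop:irr}
For general $x\in X$, the variety $\cM_x$ is irreducible.
\end{proposition}

Let $\Gamma\subset X\times X$ be the closed set of pairs of points lying on a common line. It contains the diagonal, and its part over $X^\circ$ has dimension at most $n+p+1<2n$. Put $\Omega=(X^\circ\times X^\circ)\setminus\Gamma$. Let $\cN$ be the space of stable maps of genus zero and $L$-degree two, with two marked points whose images form a pair in $\Omega$. The evaluation $\ev:\cN\to\Omega$ is projective.

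No line contains both marked points. So a member of $\cN$ is either a birational map from $\P^1$, or a chain of two distinct lines with one mark on each. It has no automorphisms, and its components are free. Hence $\cN$ is smooth of dimension $n+2r-1$, and the chains form a divisor $\Delta\subset\cN$.

The divisor relations in the next proof are standard, see \cite{dJS}. The connectedness of spaces of reducible conics is also used in \cite{MP}.

\begin{lemma}\label{lem:conn}
Let $\Phi$ be a connected component of a fiber of $\ev$. Then $\Phi\cap\Delta$ is nonempty and connected.
\end{lemma}

\begin{proof}
We first show that $\cO(\Delta)|_\Phi$ is ample. Let $\pi$ be the universal curve over $\Phi$, with sections $\sigma_1,\sigma_2$ and map $f$ to $X$. The line bundle $f^*L(-\sigma_1-\sigma_2)$ has degree zero on every component of every fiber, so it equals $\pi^*\lambda$ for some line bundle $\lambda$. Since $f$ contracts the sections, $\lambda$ is the cotangent line at either mark.

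The tensor product of the two cotangent lines is the class of the boundary divisor separating the marks. So $\cO(\Delta)|_\Phi=\lambda^{\otimes2}$. On the other hand
$$\pi_*(f^*L^2)=\pi_*\big(f^*L\cdot(\pi^*\lambda+\sigma_1+\sigma_2)\big)=2\lambda .$$
On the normalization of $\Phi$, the left hand side is a positive multiple of the pullback of the polarization of the Chow variety. The map to the Chow variety is finite, so $\lambda$ is ample.

Locally $\Phi$ is defined by $2n$ equations in a smooth variety of dimension $n+2r-1\ge2n+2$. So its irreducible components have dimension at least two. By Grothendieck's connectedness theorem (\cite[XIII, 2.1]{SGA}), removing a point does not disconnect it locally. Hence any two irreducible components of $\Phi$ are joined by a sequence of components in which consecutive ones share a curve.

The ample divisor $\Delta$ meets each of these curves. It also meets each irreducible component in a connected set, since these have dimension at least two. The lemma follows.
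\end{proof}

Consider now all chains of two free lines, with a mark on each line away from the node. They form a smooth variety of dimension $n+2p+2$, and the image of the node defines a smooth map from it to $X$.

\begin{lemma}\label{lem:rank}
Take a chain of two standard lines with node at $z$. Let $T_1,T_2\subset T_zX$ be the fibers of the positive parts of $T_X$ on the two lines. At this chain, the evaluation at the two marks has rank $n+\dim(T_1+T_2)$.
\end{lemma}

\begin{proof}
Consider the $i$-th line with its mark and its nodal point. Its first order deformations fixing the image of the mark form a space of dimension $p+1$. By the splitting type, the velocity of the nodal point maps this space isomorphically onto $T_i$. So the kernel of the differential is isomorphic to $T_1\cap T_2$, and the rank is $n+2(p+1)-\dim(T_1\cap T_2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:irr}]
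Let $X'\to X^\circ$ be the finite \'etale cover given by the Stein factorization of $q$. Its points over $x$ are the components of $\cM_x$.

\smallskip
\emph{Step 1: a conic selects a component.} Send a chain in $\Delta$ to the component of $\cM_x$ that contains its first line, marked at the first mark $x$. This is a continuous map $\Delta\to X'$ over $X^\circ$. By Lemma \ref{lem:conn} it is constant on each $\Phi\cap\Delta$, and $\Delta$ maps properly onto the Stein factorization of $\ev$. The map therefore descends to that Stein factorization, and so extends to a continuous map
$$\varepsilon:\cN\longrightarrow X'$$
lifting the evaluation at the first mark.

\smallskip
\emph{Step 2.} Let $z\in X^\circ$, and let $\ell_1,\ell_2$ be lines belonging to components $K_1,K_2$ of $\cM_z$. We claim that if $\ell_1\times\ell_2\not\subset\Gamma$, then $K_1=K_2$.

Glue the two lines at their marked points. Both are free, so the resulting map extends to $f:\cS\to X$, where $\cS$ is a family of curves $\cS_t$ over a disc with equation $uv=t$ at the node. Choose a ball $B\subset X^\circ$ around $z$, and a neighborhood $A=\{|u|,|v|<\delta\}$ of the node with $f(A)\subset B$. Over $B$ the cover $X'$ is a disjoint union of sheets, one for each component of $\cM_z$.

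The pairs of points of $\ell_1\times\ell_2$ that lie in $\Omega$ form a dense open set. So we can choose $a_0$ on the first branch of $A\cap\cS_0$ and $b_0$ on the second, with $(f(a_0),f(b_0))\in\Omega$. Moving $a_0$ to the node along its branch shows that $\varepsilon(\cS_0,a_0,b_0)$ lies on the sheet of $K_1$. In the same way $\varepsilon(\cS_0,b_0,a_0)$ lies on the sheet of $K_2$.

Let $t\neq0$ be small, and let $a_t,b_t$ be points of the annulus $A_t=A\cap\cS_t$ close to $a_0,b_0$. By continuity, $\varepsilon(\cS_t,a_t,b_t)$ and $\varepsilon(\cS_t,b_t,a_t)$ lie on the sheets of $K_1$ and $K_2$ respectively. The set of pairs $(a,b)\in A_t\times A_t$ with $(f(a),f(b))\in\Omega$ is the complement of a proper analytic subset, so it is connected. It contains both $(a_t,b_t)$ and $(b_t,a_t)$. Hence the two sheets coincide, and the claim is proved.

\smallskip
\emph{Step 3.} Let $z$ be general, and suppose that $K_1\ne K_2$ are components of $\cM_z$. By Step 2, every chain formed by a line of $K_1$ and a line of $K_2$ has its pair of marks in $\Gamma$. As $z$ is general, the same holds on the whole irreducible family of chains containing these.

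Lemma \ref{lem:rank} then gives $\dim(T_1+T_2)\le p+1$, that is $T_1=T_2$, for general lines of $K_1$ and $K_2$. By (L3), $\tau_z(K_1)$ and $\tau_z(K_2)$ are one and the same linear subspace. This applies to every pair of components, so all of them have that subspace as image. Since $c\ge 1$, this contradicts (L4).
\end{proof}

\begin{corollary}\label{cor:sec}
If $X$ is conic-connected and $x$ is general, then the secant variety of $\cC_x$ is $\P(T_xX)$. In particular $\cC_x$ is irreducible and nondegenerate, of codimension $c$.
\end{corollary}

\begin{proof}
The map $\ev$ is dominant, so by Lemma \ref{lem:conn} its restriction to $\Delta$ is dominant. By Lemma \ref{lem:rank}, two general affine tangent spaces of $\cC_x$ span $T_xX$. We conclude by Terracini's lemma.
\end{proof}

\section{Sections of the fundamental line bundle}\label{sec:sections}

Let $X$ be a Fano manifold of large index and $x\in X$ a general point. Fix a trivialization of $L$ near $x$. A section of $jL$ with multiplicity $i$ at $x$ then has a \emph{leading form}, of degree $i$ on $T_xX$. The following estimate is a familiar consequence of freeness.

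\begin{lemma}\label{lem:mult}
If $s\in H^0(X,jL)$ has multiplicity $i$ at $x$, its leading form vanishes to order at least $i-j$ along $\cC_x$.
\end{lemma}

\begin{proof}
Let $f:\P^1\to X$ be a member of $\cM_x$, and let $a$ be the multiplicity of $s$ at a general point of its image. The derivatives of order $a$ of $s$ define a nonzero section of $f^*(S^a\Omega_X\otimes jL)$. It vanishes to order at least $i-a$ at the marked point. As $f$ is free, the summands of this bundle have degree at most $j$, so $a\ge i-j$.

Thus every derivative of $s$ of order less than $i-j$ vanishes along the line. The corresponding derivative of the leading form then vanishes on its tangent direction.
\end{proof}

We now reconstruct the linear sections of the Cartan variety. The degeneration used here is the passage from a variety to the Euler-symmetric variety of its fundamental forms, in the terminology of \cite{FH}.

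\begin{proposition}\label{prop:cartan}
Assume that $\cC_x\subset\P(T_xX)$ is projectively equivalent to a transverse linear section $S_4\cap\P^{15-k}\subset\P^{15-k}$ with $k\le3$, and that $h^0(X,L)\ge n+11$. Then $X$ is isomorphic to a linear section of $E$ of codimension $k$.
\end{proposition}

\begin{proof}
Identify $T_xX$ with $T'$ and $\cC_x$ with $Z$, in the notation of Section \ref{ssec:Y}. Filter $R=\bigoplus_jH^0(X,jL)$ by multiplicity at $x$. The associated graded ring $\gr R$ is spanned by the leading forms. By Lemmas \ref{lem:mult} and \ref{lem:ring} it is a subring of $R(Y)$.

The two rings agree in degree one, because $\dim R(Y)_1=n+11$. Since $R(Y)$ is generated in degree one, $\gr R=R(Y)$. Hence $R$ is generated in degree one, $L$ is very ample, and $X$ and $Y$ have the same Hilbert polynomial.

Embed $X$ in $\P(V')$ by sections whose leading forms are $1$, the coordinates of $T'$, and the components of $\theta$. Let $g_t$ act on $V'=\C\oplus T'\oplus W$ as $(1,t^{-1},t^{-2})$. In local coordinates centered at $x$, it sends the point $tv\in X$ to
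$$[1+O(t):v+O(t):\theta(v)+O(t)].$$
So the flat limit of $g_t(X)$ as $t\to0$ contains $Y$. It equals $Y$, as the Hilbert polynomials agree. Lemma \ref{lem:open} now applies to $g_t(X)$ for small $t$.
\end{proof}

For the rest of this section assume that $X$ is conic-connected. Let $F^i$ be the space spanned by the leading forms of degree $i$ of sections of $L$, and put $e=h^0(X,L)-n-1$.

\begin{lemma}\label{lem:forms}
With this notation:
\begin{enumerate}
\item $F^2\subset I_2(\cC_x)$ and $e\le\dim F^2$.
\item If $F^1=T_x^*X$, then $\tau_x$ is an embedding.
\item If $c\ge2$ and $e>\binom c2$, then $F^1=T_x^*X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:mult}, a form in $F^i$ vanishes to order at least $i-1$ along $\cC_x$. If $i\ge3$ then $2(i-1)>i$, so the form vanishes on every secant line. By Corollary \ref{cor:sec} it is zero. Hence $h^0(X,L)=\dim F^0+\dim F^1+\dim F^2\le 1+n+\dim F^2$.

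(2) The rational map $\varphi$ given by $|L|$ is an immersion at $x$. For $f\in\cM_x$ the sections of $L$ restrict onto $H^0(\P^1,\cO(1))$. So $\varphi$ is defined along $f$, and $\varphi\circ f$ is an isomorphism onto a line of projective space. As $\varphi$ is injective near $x$, the tangent direction determines $f$. Thus $\tau_x$ is injective.

The normal bundle of $f$ maps to the normal bundle of that line, which is a sum of copies of $\cO(1)$, and this map is injective at $x$. So $f$ is standard, and $\tau_x$ is an immersion by (L3).

(3) Since $x$ is general, a section with multiplicity two at $x$ and leading form $P$ extends to a holomorphic family of sections $s_y$ having multiplicity two at $y$. Differentiating with respect to $y$ shows that the partial derivatives of $P$ lie in $F^1$.

Suppose that a vector $u\ne0$ is annihilated by $F^1$. Then all the quadrics of $F^2$ are cones with vertex $[u]$. The projection of $\cC_x$ from $[u]$ therefore lies on more than $\binom c2$ independent quadrics, so by \eqref{eq:cast} its codimension is at least $c$. This means that $\cC_x$ is a cone with vertex $[u]$.

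The $\C^*$-action that fixes $[u]$ and a general hyperplane lifts to the normalization $\cM_x$ of this cone. It gives a nonzero section of $T_{\cM_x}\otimes\psi^{-1}$. By Wahl's theorem (\cite{Wa}) we get $(\cM_x,\psi)=(\P^p,\cO(1))$. Then $\cC_x$ is linear, contrary to Corollary \ref{cor:sec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
The table in Section \ref{ssec:models} shows that the listed varieties attain the bounds.

(1) The inequality follows from Lemma \ref{lem:forms}(1) and \eqref{eq:cast}. If equality holds, $\cC_x$ is a variety of minimal degree $c+1$. Such a variety is normal, so it is isomorphic to $\cM_x$ and is smooth. Since $p\ge c\ge2$, it is a smooth rational normal scroll (\cite{EH}), and its degree is at least $p$.

Hence either $p=c+1$ and $\cC_x=\P^1\times\P^c$, or $p=c$ and $\cC_x=S(1^{c-1},2)$. A Fano manifold of Picard number one with such a VMRT at a general point is $\DA_{c+2}(2)$ in the first case, by \cite{Mk}, and $I_{c+3}$ in the second, by \cite{HL}.

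(2) Here $p\ge c+2$. Assume either that $e>\binom c2$, or that $e=\binom c2$ and $|L|$ defines a generically finite map. In both cases $F^1=T_x^*X$, so $\cC_x$ is smooth by Lemma \ref{lem:forms}. The Barth--Larsen theorem gives $\Pic(\cC_x)=\Z\psi$. By Lemma \ref{lem:mukai} we have $e\le\dim I_2(\cC_x)=\binom c2$, which proves the bound.

Suppose that equality holds and $c\ge5$, so that $p\ge7$. The secant variety of $\DA_5(2)$ is the Pfaffian cubic, so Corollary \ref{cor:sec} excludes this case of Lemma \ref{lem:mukai}. Therefore $c=5$, and $\cC_x$ is a linear section of $S_4$ of codimension $10-p\le3$. Proposition \ref{prop:cartan} completes the proof.
\end{proof}

\section{Topological invariants and conclusion}\label{sec:top}

Let $X$ be as in Theorem \ref{thm:main}, and let $S$ be the variety $I_N$ or $E_k$ to which it is homeomorphic. Write $h$ for the hyperplane class of $S$, and $n,r,c,p$ for its invariants.

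Since $b_1(X)=0$ and $H^2(X,\Z)=\Z$, the K\"ahler manifold $X$ is projective and $\Pic(X)=\Z L$ with $L$ ample. The homeomorphism gives an isomorphism $\phi$ from the even integral cohomology ring of $S$ to that of $X$. It preserves $c_1$ modulo $2$ and, by Novikov's theorem (\cite{No}), the rational Pontryagin classes. We may compose $\phi$ with the automorphism acting as $(-1)^i$ on $H^{2i}$ without losing these properties. So we assume that $\phi(h)=L$. As $h^n$ and $L^n$ are both positive, $\phi$ is then compatible with integration.

The first step is the argument of Hirzebruch and Kodaira.

\begin{lemma}\label{lem:hilb}
We have $-K_X=rL$ and $h^0(X,L)=h^0(S,\cO_S(1))$.
\end{lemma}

\begin{proof}
We first check that $\chi(X,\cO_X)=1$. This is clear if $X$ is Fano. In case (1) of the theorem, $X$ has no odd cohomology. By \eqref{eq:betti} and the Lefschetz hyperplane theorem, each of its primitive cohomology groups has rank at most one. So all its cohomology is of type $(i,i)$, and again $\chi(X,\cO_X)=1$.

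Write $c_1(X)=(r+2j)L$ with $j\in\Z$, and let $P(t)=\chi(S,\cO_S(t))$. The Todd class is the product of $e^{c_1/2}$ and a polynomial in the Pontryagin classes. So the Riemann--Roch theorem gives
$$\chi(X,tL)=P(t+j),\qquad\text{and in particular}\qquad P(j)=1.$$
For integers $t$ we have $P(t)>1$ if $t>0$ and $P(t)=0$ if $-r<t<0$. Moreover $P(t)=(-1)^nP(-r-t)$. Hence either $j=0$, or $n$ is even and $j=-r$.

The second possibility does not occur in case (1), where $n$ is odd, nor in case (2), where $r+2j>0$. So $j=0$, and Kodaira vanishing gives $h^0(X,L)=P(1)$.
\end{proof}

Thus $X$ is a Fano manifold of large index, with the same $n,r,c,p$ as $S$.

\begin{lemma}\label{lem:cc}
The manifold $X$ is conic-connected.
\end{lemma}

\begin{proof}
We claim that the quadratic form $\alpha\mapsto\int_S\alpha^2h^{n-2c}$ on $H^{2c}(S,\Q)$ is positive definite. Since $2c<n$, the Lefschetz hyperplane theorem identifies it with the corresponding form on the ambient variety $\DA_{N-1}(2)$ or $E$. By \eqref{eq:betti}, the primitive classes of these two varieties are all of type $(i,i)$ with $i$ even. The claim follows from the Hodge--Riemann relations.

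For $x\in X^\circ$ let $\Lambda_x$ be the pushforward to $X$ of the universal line over $\cM_x$. It is an effective cycle of codimension $c$, nonzero by bend and break. Its cohomology class does not depend on $x$. Transporting the claim by $\phi$, we get
$$\Lambda_x\cdot\Lambda_y\cdot L^{n-2c}>0\qquad\text{for all }x,y\in X^\circ .$$
So some line through $x$ meets some line through $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $S=I_N$. By Lemmas \ref{lem:hilb} and \ref{lem:cc}, equality holds for $X$ in Theorem \ref{thm:bound}(1). Since $X$ has dimension $2N-5$, it is isomorphic to $I_N$.

Suppose that $S=E_k$ with $1\le k\le3$, so that $c=5$ and $p=10-k\ge7$. As $b_4(S)=1$, we can write $2\ch_2(T_S)=\gamma h^2$. This class is the first Pontryagin class, so $2\ch_2(T_X)=\gamma L^2$ with the same $\gamma$. The VMRT of $S$ is a linear section of $S_4$ and has index $p-2$. Applying (L5) to $S$ and to $X$, we find
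$$-K_{\cM_x}\equiv(p-2)\psi$$
for general $x\in X$.

By Proposition \ref{prop:irr}, $\cM_x$ is connected. It is therefore a Fano manifold, and since $2(p-2)>p+2$ we have $\Pic(\cM_x)=\Z\psi$, as in Section \ref{ssec:lines}. By Lemma \ref{lem:cc} and Corollary \ref{cor:sec}, $\cC_x$ is nondegenerate of codimension five. By Lemmas \ref{lem:hilb} and \ref{lem:forms}(1), it lies on at least ten independent quadrics.

Lemma \ref{lem:mukai} now shows that $\cC_x$ is a transverse linear section of $S_4$. By Proposition \ref{prop:cartan}, $X$ is a smooth linear section of the Cartan variety of codimension $k$. For $k=1$ this says that $X\cong\DF_4(4)$. For $k=2,3$, a general hyperplane section of $E$ containing $X$ is smooth by Bertini's theorem, so $X$ is a linear section of $\DF_4(4)$.
\end{proof}

\end{document}
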